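\documentclass[journal,letterpaper,final,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\def\bs{\mathbf{s}}
\def\cX{\mathcal{X}}
\title{Polarization by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\c Sa\c so\u glu, Telatar and Ar{\i}kan proved that Ar{\i}kan's
transformation polarizes every discrete memoryless channel with a prime
number of inputs, and that the resulting codes of length $N$ achieve the
symmetric capacity with error probability at most $2^{-N^\beta}$ for every
$\beta<1/2$. A short, self-contained proof of this theorem is given. The
gap between the symmetric capacity and the fraction of very reliable
synthetic channels is shown to vanish by examining a channel for which it is
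nearly largest. This gives the error bound directly, and polarization is a
corollary. No martingale convergence theorem, entropy-increase inequality or
bootstrapping is needed. The argument also covers randomized and
deterministic constructions for input alphabets of any size.
\end{abstract}
\begin{IEEEkeywords}
Channel polarization, maximum principle, polar codes, rate of polarization.
\end{IEEEkeywords}

\section{Polarization}
\label{sec:polarization}

Ar{\i}kan's polar codes~\cite{Arikan} achieve the symmetric capacity of
binary input channels, and Ar{\i}kan and Telatar~\cite{AT} determined how
fast their error probability decays. \c Sa\c so\u glu, Telatar and
Ar{\i}kan~\cite[Theorem~1]{STA} carried both results over to input alphabets
of prime size. Their proof has two stages. The first establishes
polarization by martingale convergence and the Borel--Cantelli lemma. The
second obtains the error probability by invoking~\cite{AT}.

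Each stage has since been reworked. For the first,
\c Sa\c so\u glu~\cite{Sasoglu2010} showed that one step of the construction
changes the capacity of a mediocre channel by a definite amount, and Alsan
and Telatar~\cite{AlsanTelatar} showed, for binary inputs, that with such an
inequality a second moment computation can replace martingale convergence.
For the second, Tal~\cite{Tal} gave a short proof that takes almost sure
polarization as its hypothesis. The shortest complete proof previously known
to us joins one of these first stages to~\cite{Tal} through the Bhattacharyya
estimates of~\cite{STA}. The longer analyses in~\cite{GV,BGNRS} prove more,
as they also bound the block length needed to approach capacity.

This note gives a proof in which the first stage is absent. We bound the
fraction of very reliable channels directly, by a maximum principle over the
class of all channels (Lemma~\ref{lem:max}). The only outside facts used are
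the chain rule, the weak law of large numbers, and the inequalities of
Markov, Cauchy--Schwarz and Fano.

We first recall the construction. Let $\cX=\{0,\dots,q-1\}$, $q\ge2$, with
addition modulo $q$. All channels are discrete and memoryless with input
alphabet $\cX$, and logarithms are to the base $q$. For a channel $W$ with
uniform input, let $I(W)\in[0,1]$ be the mutual information between input
and output, and let $P_e(W)$ be the error probability of the
maximum-likelihood guess of the input. Sending $(u_1+u_2,u_2)$ over two
copies of $W$ gives the channels
\begin{equation}
\label{eq:transform}
\begin{split}
W^-(y_1,y_2\mid u_1)&=\frac1q\sum_{u_2}W(y_1\mid u_1+u_2)\,W(y_2\mid u_2),\\
W^+(y_1,y_2,u_1\mid u_2)&=\frac1q\,W(y_1\mid u_1+u_2)\,W(y_2\mid u_2).
\end{split}
\end{equation}
Since $(u_1,u_2)\mapsto(u_1+u_2,u_2)$ is a bijection, the chain rule gives
\begin{equation}
\label{eq:chain}
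I(W^-)+I(W^+)=2I(W).
\end{equation}
For $\bs\in\{-,+\}^n$ put $W^\bs=(\cdots(W^{s_1})^{s_2}\cdots)^{s_n}$, and
write $W^{[k]}$ when $\bs$ consists of $k$ plus signs.

The encoder of length $N=2^n$ maps the two halves of $u_1^N$ recursively to
words $v$ and $v'$, and transmits the pairs $(v_j+v'_j,v'_j)$. For a uniform
input $U_1^N$, the word $v$ sees $N/2$ independent copies of $W^-$ and, once
$v$ is known, $v'$ sees $N/2$ independent copies of $W^+$. By induction, the
channels $U_i\to(Y_1^N,U_1^{i-1})$ are equivalent to the channels $W^\bs$ in
lexicographic order. A \emph{polar code} puts data on some coordinates $U_i$
and freezes the others to values known to the receiver. The \emph{successive
cancellation} decoder guesses the data coordinates in turn by maximum
likelihood for these channels, treating its earlier guesses as correct.

Let $B_1,\dots,B_n$ be independent fair signs, let $W_n=W^{B_1\dots B_n}$,
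and let $S_n$ count the plus signs among them; thus $W_0=W$ and $S_0=0$. We
say that the transformation $W\mapsto(W^-,W^+)$ \emph{polarizes fast} if
every channel $W$ has the following two properties.
\begin{itemize}
\item[(a)] For $0<\delta<1/2$, as $n\to\infty$,
$$
P\bigl(\delta<I(W_n)<1-\delta\bigr)\to0
\quad\text{and}\quad
P\bigl(I(W_n)\ge1-\delta\bigr)\to I(W).
$$
\item[(b)] For $0<R<I(W)$, $0<\beta<1/2$ and all large $N=2^n$, there is a
polar code of length $N$ and rate at least $R$ whose block error probability
under successive cancellation is at most $2^{-N^\beta}$.
\end{itemize}

\begin{proposition}
\label{prop:criterion}
The transformation polarizes fast if one can assign a number $T(W)\in[0,1]$
to every channel so that
\begin{itemize}
\item[(t.1)] $T(W^+)\le T(W)^2$ and $T(W^-)\le qT(W)$;
\item[(t.2)] for each $\epsilon>0$, $T(W^{[k]})\to0$ as $k\to\infty$,
uniformly over the channels with $I(W)\ge\epsilon$;
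\item[(t.3)] $P_e(W)\le qT(W)$.
\end{itemize}
\end{proposition}

Fix such a $T$ for the rest of this section. We measure the fraction of very
reliable descendants of $W$ by
$$
G(W)=\lim_{c\downarrow0}\,\liminf_{n\to\infty}\,p_n(W,c),
\qquad\text{where}\quad
p_n(W,c)=P\bigl(T(W_n)\le q^{-c2^{S_n}}\bigr).
$$
The outer limit exists because $p_n(W,c)$ can only grow as $c$ decreases.
Conditioning on $B_1$ gives $2p_{n+1}(W,c)=p_n(W^-,c)+p_n(W^+,2c)$, and hence
\begin{equation}
\label{eq:super}
G(W^-)+G(W^+)\le2G(W).
\end{equation}

The first lemma says that $G$ is close to $1$ when $T$ is small. It is a
weak form of an estimate of Hassani and Urbanke~\cite[Lemma~6]{HU}, who
unroll the same recursion and bound an exponential moment by splitting the
signs into runs. A first moment is enough here.

\begin{lemma}
\label{lem:small}
If $a>0$ and $T(W)\le q^{-a-1}$, then $G(W)\ge1-4/a$.
\end{lemma}
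\begin{proof}
Let $L_j=-\log T(W_j)\in[0,\infty]$. By (t.1), a plus step gives
$L_{j+1}\ge2L_j$ and a minus step gives $L_{j+1}\ge L_j-1$. In both cases
$2^{-S_{j+1}}L_{j+1}\ge2^{-S_j}L_j-2^{-S_j}$, so
$$
2^{-S_n}L_n\ge a+1-\sum_{j=0}^{n-1}2^{-S_j}.
$$
The sum has mean $\sum_{j<n}(3/4)^j<4$, so it exceeds $a$ with probability
at most $4/a$. Thus $p_n(W,1)\ge1-4/a$ for all $n$.
\end{proof}

The second lemma is the main step. Its proof adapts a classical argument
that bounded harmonic functions on a lattice are
constant~\cite[Ch.~1]{DY}. It also uses a long run of plus signs, as
does~\cite[Lemma~2]{STA}.

\begin{lemma}
\label{lem:max}
$G(W)\ge I(W)$ for every channel $W$.
\end{lemma}
\begin{proof}
Let $D=I-G$, let $M\le1$ be the supremum of $D$ over all channels, and
suppose that $M>0$. By \eqref{eq:chain} and \eqref{eq:super},
$2D(W)\le D(W^-)+D(W^+)\le M+D(W^+)$, that is,
\begin{equation}
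\label{eq:double}
M-D(W^+)\le2\bigl(M-D(W)\bigr).
\end{equation}
By (t.2) and Lemma~\ref{lem:small}, there is a $k$ such that every channel
with $I(W)\ge M/2$ has $G(W^{[k]})\ge1-M/2$, and therefore
$D(W^{[k]})\le M/2$. Now choose $W$ with $M-D(W)<2^{-k}M/2$. Then
$I(W)\ge D(W)>M/2$, yet $k$ applications of \eqref{eq:double} give
$D(W^{[k]})>M/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Fix $0<\beta<1/2$. Call $\bs\in\{-,+\}^n$ \emph{good} if
$T(W^\bs)\le2^{-N^\beta}/(qN)$, and let $A_n$ be the event that
$(B_1,\dots,B_n)$ is good. For each $c>0$, the weak law of large numbers
gives $P(c2^{S_n}\ge N^\beta+n+1)\to1$, so $P(A_n)\ge p_n(W,c)-o(1)$. By
Lemma~\ref{lem:max},
\begin{equation}
\label{eq:good}
\liminf_{n\to\infty}P(A_n)\ge G(W)\ge I(W).
\end{equation}
By (t.3), every good $\bs$ has $P_e(W^\bs)\le2^{-N^\beta}/N$.

For (b), put data on $\lceil NR\rceil$ good coordinates, as \eqref{eq:good}
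allows for large $n$, and draw the frozen values uniformly. The decoder's
first wrong guess is made with a correct past. The block error probability
is therefore at most the sum of $P_e(W^\bs)$ over the data coordinates,
which is at most $2^{-N^\beta}$. Some fixed choice of the frozen values does
at least as well as this average.

For (a), Fano's inequality gives constants $\eta_n\to0$ such that
$I(W_n)\ge1-\eta_n$ on $A_n$. By \eqref{eq:chain},
$$
I(W)=E[I(W_n)]\ge(1-\eta_n)P(A_n)
  +\delta\,P\bigl(\{I(W_n)>\delta\}\setminus A_n\bigr).
$$
Together with \eqref{eq:good}, this forces $P(A_n)$ to tend to $I(W)$ and
the last probability to tend to $0$. For large $n$ we have
$A_n\subset\{I(W_n)\ge1-\delta\}\subset\{I(W_n)>\delta\}$. The probabilities
of all three events thus tend to $I(W)$, which gives (a).
\end{proof}

\section{Fast polarization for $q$-ary inputs}
\label{sec:qary}

It remains to supply $T$. As in~\cite{MT}, we use the largest Bhattacharyya
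parameter of a pair of inputs:
$$
Z_W(x,x')=\sum_y\sqrt{W(y\mid x)W(y\mid x')}\in[0,1],
\qquad
T(W)=\max_{x\ne x'}Z_W(x,x').
$$
Condition (t.3) is the usual union bound. When $x$ is sent, an error requires
an output $y$ with $W(y\mid x')\ge W(y\mid x)$ for some $x'\ne x$. Such an
output has probability at most $\sqrt{W(y\mid x)W(y\mid x')}$, and summing
over $y$ and $x'$ gives at most $(q-1)T(W)$.

Condition (t.2) will come from the next lemma, which holds for every $q$.
The idea of chaining Hellinger distances through the alphabet is
from~\cite[Lemma~4]{STA}. Chaining at each output letter separately gives
the comparison with $I(W)$ in the same step.

\begin{lemma}
\label{lem:edge}
For any channel $W$, every connected graph with vertex set $\cX$ has an edge
$\{x,x'\}$ with
$$
1-Z_W(x,x')\ge\frac{I(W)^2}{25q^2}.
$$
\end{lemma}
\begin{proof}
We may assume that the graph is a tree. Let $Y$ have the distribution
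$Q(y)=\frac1q\sum_xW(y\mid x)$, and put $r_x=\sqrt{W(Y\mid x)/Q(Y)}$. Then
$E[(r_x-r_{x'})^2]=2(1-Z_W(x,x'))$. The weights $r_x^2/q$ sum to one, so
$\min_xr_x\le1\le\max_xr_x$. As $\log t^2\le3(t-1)$ for $t\ge1$,
$$
\sum_x\frac{r_x^2}{q}\log r_x^2
\le\log\max_xr_x^2
\le3\bigl(\max_xr_x-\min_xr_x\bigr)
\le3\sum_{\text{edges }\{x,x'\}}|r_x-r_{x'}|.
$$
The left side has mean $I(W)$. By Cauchy--Schwarz,
$I(W)\le3\sqrt2\sum_{\text{edges}}\sqrt{1-Z_W(x,x')}$. The claim follows,
since there are fewer than $q$ edges and $3\sqrt2<5$.
\end{proof}

\subsection{Alphabets of prime size}

We can now prove the main theorem of~\cite{STA}.

\begin{theorem}[\cite{STA}]
\label{thm:prime}
If $q$ is prime, the transformation \eqref{eq:transform} polarizes fast.
\end{theorem}
\begin{proof}
We check (t.1) and (t.2). Let $x\ne x'$. As in~\cite{STA}, substituting
\eqref{eq:transform} into the definition of $Z$, and using
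$\sqrt{\sum_ia_i}\le\sum_i\sqrt{a_i}$ in the case of $W^-$, gives
\begin{align}
\label{eq:plus}
Z_{W^+}(x,x')&=\frac1q\sum_uZ_W(u+x,u+x')\,Z_W(x,x'),\\
\label{eq:minus}
Z_{W^-}(x,x')&\le\frac1q\sum_{u,v}Z_W(x+u,x'+v)\,Z_W(u,v).
\end{align}
In each term of \eqref{eq:plus}, both factors are at most $T(W)$. In each of
the $q^2$ terms of \eqref{eq:minus}, at least one factor is: the first if
$u=v$, and the second otherwise. This proves (t.1).

Because $q$ is prime, $x'-x$ generates $\cX$, so the pairs $\{u+x,u+x'\}$,
$u\in\cX$, form a connected graph. Lemma~\ref{lem:edge} then bounds one of
the $q$ terms in \eqref{eq:plus}, and the others are at most $1$. Hence
$T(W^+)\le1-I(W)^2/(25q^3)$. If $I(W)\ge\epsilon$, then (t.1) gives
$$
T(W^{[k]})\le\Bigl(1-\frac{\epsilon^2}{25q^3}\Bigr)^{2^{k-1}},
$$
which proves (t.2).
\end{proof}

\subsection{Alphabets of any size}

Primality served only to make a graph connected. For general $q$, the
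constructions of~\cite{STA} take any group operation $+$ on $\cX$ and
transmit $(u_1+u_2,\Pi(u_2))$. Here $\Pi$ is a random permutation of $\cX$,
independent of the inputs and known at both ends. Thus, in
\eqref{eq:transform}, the value $\pi$ of $\Pi$ joins the outputs of both
channels, and $W(y_2\mid u_2)$ becomes $P(\Pi=\pi)\,W(y_2\mid\pi(u_2))$. The
encoder uses an independent copy of $\Pi$ for each pair that it forms.
Identity~\eqref{eq:chain} still holds, and
Proposition~\ref{prop:criterion} holds with the same proof. In (b), the
permutations can be fixed together with the frozen values.

For $d\ne0$, let $\Gamma_d$ be the graph on $\cX$ with the edges
$\{u,u+d\}$ and $\{\pi(u),\pi(u+d)\}$, for all $u\in\cX$ and all $\pi$ of
positive probability.

\begin{theorem}
\label{thm:general}
If $\Gamma_d$ is connected for every $d\ne0$, the transformation defined by
$\Pi$ polarizes fast.
\end{theorem}
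\begin{proof}
The last factors in \eqref{eq:plus} and \eqref{eq:minus} become
$E[Z_W(\Pi(x),\Pi(x'))]$ and $E[Z_W(\Pi(u),\Pi(v))]$. Permutations keep
distinct letters distinct, so (t.1) follows as before. With $U$ uniform on
$\cX$ and independent of $\Pi$, the new form of \eqref{eq:plus} reads
$$
Z_{W^+}(x,x+d)=E[Z_W(U,U+d)]\;E[Z_W(\Pi(x),\Pi(x+d))].
$$
Applying this first to $W^+$ and then to $W$, we get
$$
Z_{W^{++}}(x,x+d)\le E[Z_{W^+}(U,U+d)]
=E[Z_W(U,U+d)]\;E[Z_W(\Pi(U),\Pi(U+d))].
$$
Let $\mu$ be the least positive value of $P(\Pi=\pi)$. Every edge of
$\Gamma_d$ has weight at least $\mu/q$ in one of the last two expectations.
Lemma~\ref{lem:edge} therefore gives $T(W^{++})\le1-\mu I(W)^2/(25q^3)$, and
repeated squaring gives (t.2).
\end{proof}

\begin{example}
In Theorems~2, 3 and~4 of~\cite{STA}, $\Pi$ is uniform over, respectively,
all permutations, the permutations that fix $0$, and the multiplications by
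non-zero elements of a field of order $q$. In each case the edges
$\{\pi(0),\pi(d)\}$ join $0$ to every other letter. All three
transformations therefore polarize fast.
\end{example}

\section{Further Remarks}

\subsection{A single fixed permutation}

\c Sa\c so\u glu~\cite[Ch.~4]{Sasoglu2012} showed that a fixed deterministic
transformation suffices for every $q$. The permutation from his construction
also satisfies the hypothesis of Theorem~\ref{thm:general}. Take addition
modulo $q$ and $h=\lfloor q/2\rfloor$, and let $\Pi$ always equal
$$
\pi(x)=\begin{cases}
h,&x=0,\\
x-1,&1\le x\le h,\\
x,&x>h.
\end{cases}
$$
Given $d\ne0$, put $m=\gcd(d,q)\le h$. Each residue class modulo $m$ is
connected in $\Gamma_d$, and so is its image under $\pi$. For $1\le i<m$,
the image of class $i$ contains $\pi(i)=i-1$ and $\pi(q-m+i)=q-m+i$, so it
meets both class $i-1$ and class $i$. Hence $\Gamma_d$ is connected.

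\subsection{Choice of the data coordinates}

Data coordinates are often chosen as those with the smallest average
parameter $Z(W^\bs)$, where $Z(W)$ is the mean of $Z_W(x,x')$ over
$x\ne x'$. The union bound in Section~\ref{sec:qary}, averaged over $x$,
gives $P_e\le(q-1)Z\le(q-1)T$. Consequently (b) holds whether the
$\lceil NR\rceil$ data coordinates are those with the smallest $P_e$, the
smallest $Z$, or the smallest $T$.

\subsection{Finer error bounds}

Lemma~\ref{lem:max} contains slightly more than (b). Given $R<I(W)$, choose
$c>0$ and then $t>0$ so that $\liminf_np_n(W,c)>R+1/(4t^2)$. By Chebyshev's
inequality, $P(S_n<n/2-t\sqrt n)\le1/(4t^2)$. The proof of (b) then gives,
for large $n$, codes of rate at least $R$ with block error probability at
most
$$
qN\,q^{-c2^{n/2-t\sqrt n}}.
$$
For binary symmetric-output channels, the best coefficient of $\sqrt n$ was
found in~\cite{HU}. Our argument does not say how large $n$ must be in terms
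of $I(W)-R$; for that question see~\cite{GV,BGNRS}.

\begin{thebibliography}{99}

\bibitem{Arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009. arXiv:0807.3917.

\bibitem{AT}
E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009. arXiv:0807.3806.

\bibitem{STA}
E.~\c Sa\c so\u glu, E.~Telatar, and E.~Ar{\i}kan, ``Polarization for
arbitrary discrete memoryless channels,'' 2009. arXiv:0908.0302.

\bibitem{Sasoglu2010}
E.~\c Sa\c so\u glu, ``An entropy inequality for $q$-ary random variables
and its application to channel polarization,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2010. arXiv:1006.2006.

\bibitem{AlsanTelatar}
M.~Alsan and E.~Telatar, ``A simple proof of polarization and polarization
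for non-stationary memoryless channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~62, no.~9, 2016.

\bibitem{Tal}
I.~Tal, ``A simple proof of fast polarization,'' \emph{IEEE Trans. Inf.
Theory}, vol.~63, no.~12, 2017. arXiv:1704.07179.

\bibitem{GV}
V.~Guruswami and A.~Velingker, ``An entropy sumset inequality and
polynomially fast convergence to Shannon capacity over all alphabets,''
2014. arXiv:1411.6993.

\bibitem{BGNRS}
J.~B{\l}asiok, V.~Guruswami, P.~Nakkiran, A.~Rudra, and M.~Sudan, ``General
strong polarization,'' 2018. arXiv:1802.02718.

\bibitem{HU}
S.~H. Hassani and R.~Urbanke, ``On the scaling of polar codes: I. The
behavior of polarized channels,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2010. arXiv:1001.2766.

\bibitem{DY}
E.~B. Dynkin and A.~A. Yushkevich, \emph{Markov Processes: Theorems and
Problems}. New York: Plenum, 1969.

\bibitem{MT}
R.~Mori and T.~Tanaka, ``Channel polarization on $q$-ary discrete memoryless
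channels by arbitrary kernels,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2010. arXiv:1001.2662.

\bibitem{Sasoglu2012}
E.~\c Sa\c so\u glu, ``Polarization and polar codes,'' \emph{Found. Trends
Commun. Inf. Theory}, vol.~8, no.~4, pp.~259--381, 2012.

\end{thebibliography}
\end{document}
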